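\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mtry}{m_{\mathrm{try}}}
\newcommand{\Mtry}{\mathcal{M}_{\mathrm{try}}}

\title{A short proof of the consistency of random forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scornet, Biau and Vert [\emph{Ann. Statist.} \textbf{43} (2015) 1716--1741] proved that Breiman's random forests are consistent in additive regression models when the number of leaves is suitably controlled. We give a short proof of this theorem from first principles. A telescoping sum shows that the regression function is nearly constant on most leaves, and two union bounds control the noise in all boxes at once. The argument needs no theoretical tree, no covering numbers and no truncation. It also weakens the condition $t_n(\log a_n)^9/a_n\to0$, on the number of leaves $t_n$ and the subsample size $a_n$, to $t_n(\log a_n)^2/a_n\to0$.
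\end{abstract}

\section{Introduction}\label{sec:intro}

A random forest [\citet{Br01}] predicts by averaging many regression trees. Each tree is grown on a resample of the data with the CART criterion [\citet{CART}], and may use at each node only a random subset of the coordinates. The same responses thus serve to build the cells and to compute the prediction in each cell, which makes the method hard to analyze. Early theory avoided this double use by working with simplified forests [e.g., \citet{LiJe06,BiDeLu08,Bi12}].

\citet{SBV} obtained the first consistency theorem for forests with genuine CART splits, in the setting of additive models. Their proof introduces a theoretical tree, grown from the distribution of the data, and uses stochastic equicontinuity to show that the empirical cuts approach the theoretical ones. It then applies the theory of data-dependent partitions [\citet{No96,GKKW}] to a truncated estimate, and finally removes the truncation.

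Later work looks at the gain produced by a cut, and not at its location. \citet{Chi22} derived rates under a condition of sufficient impurity decrease, which was studied further by \citet{MaWa23} and extended to randomized cuts by \citet{Blum23}. \citet{KlTi24} treated additive models without such a condition, and theirs is the simplest proof that we know. They bound the gain from below for components of bounded variation, solve the resulting recursion for the training error, and pass from training error to risk by empirical process bounds for the class of all tree estimates. Continuous components are then reached by approximation.

In this note we prove the main theorem of \citet{SBV}, their Theorem~1, in about two pages. The only limit theorem that we use is the law of large numbers. As a complement, we revisit their second, conditional, theorem on fully grown trees. We recover it under one of its two alternative assumptions as stated, and under the other with a different logarithmic factor.

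Section~\ref{sec:rf} recalls the algorithm and Section~\ref{sec:main} states the results. Section~\ref{sec:disc} explains the argument and its sources, and Section~\ref{sec:proofs} contains all the proofs.

\section{Random forests}\label{sec:rf}

Let $\mathcal D_n=((\bX_1,Y_1),\dots,(\bX_n,Y_n))$ consist of independent copies of a pair $(\bX,Y)\in[0,1]^p\times\mathbb R$, itself independent of $\mathcal D_n$. We wish to estimate $m(\bx)=\E[Y\mid\bX=\bx]$. The algorithm is that of \citet{SBV}. Given integers $1\le\mtry\le p$ and $1\le t_n\le a_n\le n$, one tree is built as follows.

\begin{enumerate}
\item Draw $a_n$ observations uniformly without replacement. The tree uses only this subsample.
\item Starting from the cell $[0,1]^p$, work level by level, finishing each level before beginning the next. A cell with a single point passes unchanged to the next level. For any other cell, draw a fresh uniform subset $\Mtry\subset\{1,\dots,p\}$ of size $\mtry$, and make the cut $(j,z)$ that maximizes the criterion \eqref{eq:cart} subject to $j\in\Mtry$.
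\item Stop as soon as there are $t_n$ cells. These are the leaves, and the prediction at $\bx$ is the average response in the leaf containing $\bx$.
\end{enumerate}

The cut $(j,z)$ divides a cell $A$ into $A_L=\{\bx\in A:\bx^{(j)}<z\}$ and $A_R=A\setminus A_L$. Write $N_n(A)$ for the number of subsample points in $A$, $\bar Y_A$ for their average response, and $Q_n(A)$ for the sum of $(Y_i-\bar Y_A)^2$ over these points. The CART criterion is
\begin{equation}\label{eq:cart}
L_n(j,z)=\frac{Q_n(A)-Q_n(A_L)-Q_n(A_R)}{N_n(A)}\ \ge 0 .
\end{equation}
The position $z$ is taken midway between the $j$th coordinates of two consecutive points of $A$. This does not change the maximum of \eqref{eq:cart}, and it ensures that every leaf contains a subsample point.

Let $\Theta$, independent of $(\bX,\mathcal D_n)$, collect the random choices made in steps 1 and 2. We denote by $A_n(\bx,\Theta)$ the leaf containing $\bx$ and by $m_n(\bx,\Theta)$ the prediction of the tree. The forest estimate is
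\[
m_n(\bx)=\E_\Theta\bigl[m_n(\bx,\Theta)\bigr],
\]
where $\E_\Theta$ integrates over $\Theta$ alone. It is called consistent if $\E[(m_n(\bX)-m(\bX))^2]\to0$.

\section{Main results}\label{sec:main}

The model is the same as in \citet{SBV}.

\begin{itemize}
\item[(H1)] \emph{We have $Y=\sum_{j=1}^p f_j(\bX^{(j)})+\eps$, where $\bX$ is uniform on $[0,1]^p$, the functions $f_j$ are continuous on $[0,1]$, and $\eps\sim\mathcal N(0,\sigma^2)$, with $\sigma>0$, is independent of $\bX$.}
\end{itemize}

\begin{theorem}\label{thm:1}
Under \textup{(H1)}, if $t_n\to\infty$ and $t_n(\log a_n)^2/a_n\to0$, then, for every choice of $\mtry$,
\[
\lim_{n\to\infty}\E\bigl[(m_n(\bX)-m(\bX))^2\bigr]=0 .
\]
\end{theorem}

This contains Theorem~1 of \citet{SBV}, which requires $t_n(\log a_n)^9/a_n\to0$. The choice $a_n=n$ is allowed, and the proof applies equally to a single tree or to a finite forest.

We turn to the complement on fully grown trees, $t_n=a_n$. Put $\eps_i=Y_i-m(\bX_i)$. Let $Z_i$ be the indicator that $\bX_i$ belongs to the subsample and to $A_n(\bX,\Theta)$, and define $Z_i'$ in the same way from an independent copy $\Theta'$ of $\Theta$. With $\mathcal G$ the $\sigma$-field generated by $\bX,\bX_1,\dots,\bX_n,\Theta,\Theta'$, set
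\[
\Psi_n=\max_{i\ne j}\bigl|\E[Z_iZ_j'\mid\mathcal G,Y_i,Y_j]-\E[Z_iZ_j'\mid\mathcal G]\bigr| .
\]
We consider two alternative assumptions. A correlation with a constant is read as zero.

\begin{itemize}
\item[(H2.1$'$)] $(\log a_n)^{4p-4}\,\E[\Psi_n^2]\to0$.
\item[(H2.2)] \emph{There are constants $C$ and $\gamma_n\to0$ such that, almost surely, for all $i\neq j$,}
\begin{align*}
|\operatorname{Corr}(\eps_i,Z_iZ_j'\mid\bX_i,\bX_j,Y_j)|&\le\gamma_n\,\P[Z_iZ_j'=1\mid\bX_i,\bX_j,Y_j]^{1/2},\\
|\operatorname{Corr}(\eps_i^2,Z_i\mid\bX_i)|&\le C\,\P[Z_i=1\mid\bX_i]^{1/2}.
\end{align*}
\end{itemize}

\begin{theorem}\label{thm:2}
Under \textup{(H1)} and either \textup{(H2.1$'$)} or \textup{(H2.2)}, if $t_n=a_n\to\infty$ and $a_n\log n/n\to0$, then the forest is consistent.
\end{theorem}

Our (H2.2) is implied by the assumption of that name in \citet{SBV}. Their (H2.1) has the factor $(\log a_n)^{2p-2}(\log n)^2$ in place of $(\log a_n)^{4p-4}$. It implies (H2.1$'$) when $p\le2$, but for $p\ge3$ we do not obtain the result under (H2.1) as printed. The discrepancy comes from the number of layered nearest neighbors of $\bX$, whose fourth moment is bounded there by a multiple of $(\log a_n)^{2p-2}$. This number has mean of order $(\log a_n)^{p-1}$ [\citet{BiDe10}], so by Jensen's inequality its fourth moment is at least of order $(\log a_n)^{4p-4}$. This point has no bearing on Theorem~\ref{thm:1}.

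\section{Discussion}\label{sec:disc}

A \emph{box} is a product of $p$ subintervals of $[0,1]$. For a box $B$, let $\mu(B)$ be its volume, let $\bar\eps_B$ be the average of the $\eps_i$ over the subsample points in $B$, and let
\[
\Delta(m,B)=\sup_{\bx,\bx'\in B}|m(\bx)-m(\bx')| .
\]
At any point of a leaf $B$, the error of the tree is at most $\Delta(m,B)+|\bar\eps_B|$. Each of these terms is handled by one proposition.

\begin{proposition}\label{prop:osc}
Under \textup{(H1)}, if $t_n\to\infty$, then $\E[\Delta(m,A_n(\bX,\Theta))^2]\to0$.
\end{proposition}

This is Proposition~2 of \citet{SBV}, whose original proof rests on three lemmas established in a supplement. The reason behind our proof is that a cell on which $m$ still varies has a cut that lowers the training error by a fixed multiple of the volume of the cell. The training error is nonnegative, so this cannot happen at many levels. We never need to know where the cuts fall.

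\begin{proposition}\label{prop:noise}
Under \textup{(H1)}, if $a_n\ge3$, then
\[
\E\Bigl[\sup_{B}\mu(B)\,\bar\eps_B^{\,2}\Bigr]\le100\,p^2\sigma^2\,\frac{(\log a_n)^2}{a_n},
\]
where $B$ ranges over the boxes that contain at least one subsample point.
\end{proposition}

Since this bound covers every box, it does not matter how the leaves depend on the responses. A tree with $t_n$ leaves pays it $t_n$ times.

The closest earlier argument is that of \citet{KlTi24}, who also follow the training error from level to level and bound the gain through the covariance of the response with a single cut. They show that the training error is nearly optimal, and must then convert this into a bound on the risk. Here the training error serves only as a quantity that cannot decrease forever, and the conclusion concerns the leaves themselves. There is therefore no recursion to solve and nothing to convert, and no class of functions or partitions enters the proof. Their longer route does give more in other directions: it yields rates, and allows arbitrary designs and a growing dimension.

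The other ingredients have known sources as well. Lemma~\ref{lem:gain} below is a quantitative form of the observation of \citet{SBV} that an additive function is constant on a cell where no cut has a positive theoretical gain. The telescoping step is the energy increment argument familiar from regularity lemmas; see \citet{FrKa99}. Controlling the noise cell by cell appears in \citet{WaWa15} and \citet{BePoSa26}, and the largest empty box among uniform points is studied by \citet{HKKR20}. Once Proposition~\ref{prop:osc} is available, our proof of Theorem~\ref{thm:2} follows the plan of \citet{SBV}.

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proofs}

\subsection{Notation}

Write $a=a_n$ and note that $a\ge t_n\to\infty$ in both theorems. The subsample is drawn independently of the data, so it is an i.i.d.\ sample of size $a$. As long as a single tree is involved, we label it $(\bX_1,Y_1),\dots,(\bX_a,Y_a)$.

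We use two standard facts. First, for $U=1$ and for $U=Y$,
\begin{equation}\label{eq:lln}
\sup_{B\text{ box}}\Bigl|\frac1a\sum_{i=1}^aU_i\ind_{\bX_i\in B}-\E[U\ind_{\bX\in B}]\Bigr|\to0\quad\text{in probability.}
\end{equation}
To check this, separate positive and negative parts so that $U\ge0$, and divide $[0,1]^p$ into $r^p$ equal cubes. Every box lies between two unions of cubes whose volumes differ by at most $2p/r$. The corresponding expectations differ by at most $(2p\,\E[U^2]/r)^{1/2}$. Apply the law of large numbers to these finitely many unions, and let $r\to\infty$.

Second, if $G_1,\dots,G_N$ are standard Gaussian variables, with any dependence, then
\begin{equation}\label{eq:gauss}
\E\Bigl[\max_\ell G_\ell^2\Bigr]\le4\log\sum_{\ell}\E\bigl[e^{G_\ell^2/4}\bigr]=4\log(\sqrt2N)
\end{equation}
by Jensen's inequality.

\subsection{Proof of Proposition \ref{prop:osc}}

\begin{lemma}\label{lem:gain}
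For each $\xi>0$ there is $c>0$ with the following property. For any $\beta>0$, on an event $\Omega_n$ that depends only on the subsample and has probability tending to one, every box $A$ with $\Delta(m,A)>\xi$ and $\mu(A)\ge\beta$ has a cut $(j,z)$ such that
\[
\frac{N_n(A)}{a}\,L_n(j,z)\ge c\,\mu(A).
\]
\end{lemma}

\begin{proof}
Put $\eta=\xi/p$, and choose $\delta>0$ such that every $f_j$ varies by at most $\eta/4$ on intervals of length at most $\delta$. Let $A=I_1\times\dots\times I_p$ be as in the statement. Some $f_j$ varies by more than $\eta$ on $I_j$, and in particular $|I_j|>\delta$. Let $h$ be $f_j$ minus its mean over $I_j$. Given $\bX\in A$, the coordinates of $\bX$ are independent, so
\[
C(z):=\operatorname{Cov}\bigl(Y,\ind_{\bX^{(j)}<z}\mid\bX\in A\bigr)=\frac1{|I_j|}\int_{I_j\cap[0,z)}h(s)\,ds .
\]
We have $|h|>\eta/2$ at some point of $I_j$. On an interval $[z_1,z_2]$ of length $\delta$ that contains this point and lies in the closure of $I_j$, the function $h$ keeps its sign and $|h|\ge\eta/4$. Hence $|C(z_2)-C(z_1)|\ge\delta\eta/4$, and for $z=z_1$ or $z=z_2$,
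\[
|C(z)|\ge\kappa:=\delta\eta/8 .
\]

Let $C_n(z)$ be the same covariance computed from the subsample points in $A$. Both covariances have the form $y_L/w-yw_L/w^2$, where $w,w_L$ are the masses of $A,A_L$ and $y,y_L$ are the integrals of $Y$ over them, under the true or the empirical law. This expression is uniformly continuous on bounded sets where $w\ge\beta/2$. By \eqref{eq:lln}, on an event $\Omega_n$ of probability tending to one,
\[
N_n(A)/a\ge\mu(A)/2\qquad\text{and}\qquad|C_n(z)-C(z)|\le\kappa/2
\]
for all boxes of volume at least $\beta$ and all their cuts. For the cut found above, $|C_n(z)|\ge\kappa/2$, so the fraction $q=N_n(A_L)/N_n(A)$ lies in $(0,1)$. Finally, $C_n(z)=q(1-q)(\bar Y_{A_L}-\bar Y_{A_R})$, and the analysis of variance identity gives
\[
L_n(j,z)=q(1-q)(\bar Y_{A_L}-\bar Y_{A_R})^2=\frac{C_n(z)^2}{q(1-q)}\ge\kappa^2 .
\]
The lemma holds with $c=\kappa^2/2$.
\end{proof}

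Since $\Delta(m,\cdot)\le2\|m\|_\infty$, the proposition will follow if, for each $\xi>0$,
\[
\pi_n:=\P\bigl[\Delta(m,A_n(\bX,\Theta))>\xi\bigr]\to0 .
\]
Fix an integer $K\ge1$ and apply the lemma with $\beta=2^{-K}/K$. Take $n$ so large that $t_n\ge2^K$, so that the first $K$ levels of the tree are completed. For $k\le K$, let $\mathcal P_k$ be the partition after $k$ levels and let $R_k=a^{-1}\sum_{A\in\mathcal P_k}Q_n(A)$ be its training error. By \eqref{eq:cart}, $R_k-R_{k+1}$ is the sum of the nonnegative quantities $N_n(A)L_n(j,z)/a$ over the cuts made in the cells $A\in\mathcal P_k$.

Let $V_k$ be the total volume of the cells $A\in\mathcal P_k$ with $\Delta(m,A)>\xi$ and $\mu(A)\ge\beta$. The leaves refine $\mathcal P_k$, and its cells of volume less than $\beta$ have total volume at most $2^K\beta=1/K$. Therefore $\E[V_k]\ge\pi_n-1/K$.

Now condition on the subsample and on $\mathcal P_k$, with $k<K$. On $\Omega_n$, each cell counted in $V_k$ has a cut as in the lemma. Its direction belongs to $\Mtry$ with probability at least $1/p$, and in that case the cut made by the algorithm is at least as good. Thus
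\[
\E[R_k-R_{k+1}]\ge\frac cp\,\E[V_k\ind_{\Omega_n}]\ge\frac cp\Bigl(\pi_n-\frac1K-\P[\Omega_n^c]\Bigr).
\]
Summed over $k=0,\dots,K-1$, the left-hand side is at most $\E[R_0]\le\E[Y^2]$. Hence
\[
\limsup_{n\to\infty}\pi_n\le\frac1K\Bigl(1+\frac{p\,\E[Y^2]}{c}\Bigr).
\]
As $c$ does not depend on $K$, letting $K\to\infty$ gives $\pi_n\to0$. \qed

\subsection{Proof of Proposition \ref{prop:noise}}

Let $D$ be the supremum of the volumes of the boxes that contain no subsample point. Slicing a box $B$ through each of its points, perpendicularly to the first axis, leaves at most $N_n(B)+1$ empty boxes. So $\mu(B)\le2DN_n(B)$ whenever $N_n(B)\ge1$, and
\begin{equation}\label{eq:slice}
\mu(B)\,\bar\eps_B^{\,2}\le2\sigma^2D\,G_B^2,\qquad\text{where}\quad G_B=\frac{1}{\sigma\sqrt{N_n(B)}}\sum_{i:\,\bX_i\in B}\eps_i .
\end{equation}

Condition on $\bX_1,\dots,\bX_a$. This fixes $D$, and each $G_B$ is standard Gaussian. Shrinking $B$ until each of its $2p$ faces meets one of its points does not change $G_B$, so there are at most $a^{2p}$ distinct variables $G_B$. By \eqref{eq:gauss},
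\begin{equation}\label{eq:maxG}
\E\Bigl[\max_BG_B^2\Bigm|\bX_1,\dots,\bX_a\Bigr]\le4\log(\sqrt2\,a^{2p})\le10p\log a .
\end{equation}

It remains to bound $\E[D]$. For $v>0$, a box of volume greater than $v+2p/a$ contains an open box of volume at least $v$ with corners in $\{0,1/a,\dots,1\}^p$. There are at most $a^{2p}$ such boxes, and each is empty with probability at most $e^{-av}$. Taking $av=2p\log a+s$, we get $\P[aD>2p+2p\log a+s]\le e^{-s}$ for all $s>0$. Consequently,
\begin{equation}\label{eq:disp}
\E[D]\le\frac{2p+2p\log a+1}{a}\le\frac{5p\log a}{a}.
\end{equation}
The proposition follows from \eqref{eq:slice}, \eqref{eq:maxG} and \eqref{eq:disp}. \qed

\subsection{Proof of Theorem \ref{thm:1}}

Write $A=A_n(\bX,\Theta)$. Then $|m_n(\bX,\Theta)-m(\bX)|\le\Delta(m,A)+|\bar\eps_A|$. Since $\bX$ is uniform and independent of the tree, $\E[\bar\eps_A^{\,2}]=\E[\sum_B\mu(B)\bar\eps_B^{\,2}]$, where the sum runs over the $t_n$ leaves. Jensen's inequality and Proposition~\ref{prop:noise} give
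\begin{align*}
\E\bigl[(m_n(\bX)-m(\bX))^2\bigr]&\le\E\bigl[(m_n(\bX,\Theta)-m(\bX))^2\bigr]\\
&\le2\,\E\bigl[\Delta(m,A)^2\bigr]+200\,p^2\sigma^2\,\frac{t_n(\log a_n)^2}{a_n}.
\end{align*}
The first term tends to zero by Proposition~\ref{prop:osc}, and the second by assumption. \qed

\subsection{Proof of Theorem \ref{thm:2}}

We return to the original labels $1,\dots,n$. Each leaf now holds exactly one point, so $\sum_iZ_i=1$ and $m_n(\bX)=\sum_iW_iY_i$, where $W_i=\E_\Theta[Z_i]$. The weights sum to one, and $W_i\le a/n$ because $Z_i=1$ requires that observation $i$ be drawn.

\subsubsection*{Approximation error}
We have $|\sum_iW_im(\bX_i)-m(\bX)|\le\E_\Theta[\Delta(m,A_n(\bX,\Theta))]$, which tends to zero in $\mathbb L^2$ by Proposition~\ref{prop:osc}.

\subsubsection*{Estimation error}
Expanding the square and using \eqref{eq:gauss},
\[
\E\Bigl[\Bigl(\sum_iW_i\eps_i\Bigr)^2\Bigr]\le\frac an\,4\sigma^2\log(\sqrt2n)+\Gamma_n,\qquad\text{where}\quad\Gamma_n=\sum_{i\ne j}\E[Z_iZ_j'\eps_i\eps_j].
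\]
The first term tends to zero by assumption, and the next lemma completes the proof.

\begin{lemma}
Each of \textup{(H2.1$'$)} and \textup{(H2.2)} implies that $\Gamma_n\to0$.
\end{lemma}

\begin{proof}
Suppose that (H2.2) holds. The variance of an indicator is at most its mean, and $\eps_i^2$ has standard deviation $\sqrt2\sigma^2$. The two correlation bounds therefore give
\begin{align*}
\bigl|\E[\eps_iZ_iZ_j'\mid\bX_i,\bX_j,Y_j]\bigr|&\le\sigma\gamma_n\,\E[Z_iZ_j'\mid\bX_i,\bX_j,Y_j],\\
\E[\eps_i^2Z_i]&\le(1+\sqrt2C)\,\sigma^2\,\E[Z_i].
\end{align*}
Since $\eps_j$ is a function of $(\bX_j,Y_j)$ and $\sum_iZ_i=\sum_jZ_j'=1$, we obtain
\[
|\Gamma_n|\le\sigma\gamma_n\sum_j\E[Z_j'|\eps_j|]\le\sigma\gamma_n\Bigl(\sum_j\E[Z_j'\eps_j^2]\Bigr)^{1/2}\le(1+\sqrt2C)^{1/2}\sigma^2\gamma_n\to0 .
\]

Suppose now that (H2.1$'$) holds. Let $\Lambda_i$ be the indicator that $\bX_i$ is a layered nearest neighbor of $\bX$. This means that $\bX_i$ is in the subsample and is the only subsample point in the closed box with opposite corners $\bX$ and $\bX_i$. Define $\Lambda_i'$ likewise from $\Theta'$. These indicators are $\mathcal G$-measurable, and $Z_i\le\Lambda_i$, $Z_j'\le\Lambda_j'$ because leaves are boxes. The noise is independent of $\mathcal G$, so for $i\ne j$ the variable $\eps_i\eps_j\E[Z_iZ_j'\mid\mathcal G]$ has mean zero. Subtracting it from $\eps_i\eps_j\E[Z_iZ_j'\mid\mathcal G,Y_i,Y_j]$ yields
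\[
|\Gamma_n|\le\E\Bigl[\Psi_n\sum_i\Lambda_i|\eps_i|\sum_j\Lambda_j'|\eps_j|\Bigr]\le\sqrt3\,\sigma^2\,\bigl(\E[\Psi_n^2]\bigr)^{1/2}\Bigl(\E\Bigl[\Bigl(\sum_i\Lambda_i\Bigr)^4\Bigr]\Bigr)^{1/2},
\]
by H\"older's inequality and, conditionally on $\mathcal G$, Minkowski's inequality.

To bound the fourth moment, label the subsample $1,\dots,a$ again, with $a\ge8$, and let $v_i$ be the volume of the box with corners $\bX$ and $\bX_i$. For $r\le4$,
\[
\E[\Lambda_1\cdots\Lambda_r]\le\E\Bigl[\bigl(1-\max_{i\le r}v_i\bigr)^{a-r}\Bigr]\le\E\Bigl[\prod_{i\le r}e^{-av_i/8}\Bigr].
\]
Given $\bX$, the $v_i$ are independent. Splitting the cube into the $2^p$ orthants at $\bX$, we find
\[
\E[e^{-av_i/8}\mid\bX]\le2^p\int_{[0,1]^p}e^{-au_1\cdots u_p/8}\,du=2^p\int_0^1e^{-av/8}\,\frac{(\log(1/v))^{p-1}}{(p-1)!}\,dv=O\Bigl(\frac{(\log a)^{p-1}}{a}\Bigr).
\]
The expansion of $(\sum_i\Lambda_i)^4$ has $O(a^r)$ terms with exactly $r$ distinct indices, so its mean is $O((\log a)^{4p-4})$. By (H2.1$'$), $\Gamma_n\to0$.
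\end{proof}

\end{document}
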